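\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{A short proof of one-dimensional symmetry for nonlocal systems with jumps of finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stable solutions of the symmetric system
$$L_i u_i=H_i(u_1,\dots,u_m)\quad\text{in}\ \ \RR^2,$$
where $L_i$ is the nonlocal operator with an even jump kernel $J_i$. Fazly and Gui proved that bounded stable solutions are one-dimensional if the kernels have finite range, or if their mass on $\{r<|y|<2r\}$ is $O(r^{-\theta})$ with $\theta>3$. We give a short proof, which consists of computing the energy of one function in two ways. It uses no Poincar\'e inequality, no Harnack inequality and no decomposition of the domain of integration. At infinity it requires only $\int |y|^2J_i(y)\,dy<\infty$, so that $\theta>2$ suffices. The same computation yields the Poincar\'e inequality of Fazly and Gui, and it also applies to the fractional Laplacian.
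\end{abstract}

\maketitle

\section{Introduction and main results}\label{secint}

A symmetric L\'evy process that moves only by jumps is determined by the intensity $J$ of those jumps. Up to a sign, its generator is
\begin{equation}\label{op}
Lf(x)=\lim_{\epsilon\to0}L^\epsilon f(x),\qquad L^\epsilon f(x):=\int_{|y|>\epsilon}[f(x)-f(x+y)]J(y)\,dy .
\end{equation}
By a \emph{kernel} we always mean an even, nonnegative, measurable function $J$ on $\RR^n$ with $\int\min\{1,|y|^2\}J(y)\,dy<\infty$. The choice $J(y)=|y|^{-n-\alpha}$, $0<\alpha<2$, gives a multiple of the fractional Laplacian. Fazly and Gui \cite{fgui} considered kernels whose long jumps are removed or, in the spirit of \cite{bbg}, damped. They studied the system
\begin{equation}\label{main}
L_iu_i=H_i(u)\quad\text{in}\ \ \RR^n,\qquad 1\le i\le m,
\end{equation}
where $u=(u_i)_{i=1}^m$ and $L_i$ is the operator \eqref{op} with kernel $J_i$. Their kernels either have finite range,
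\begin{equation}\label{range}
\frac{c_i(y)}{|y|^{n+\alpha_i}}\mathbf 1_{\{|y|\le\delta_i\}}\le J_i(y)\le \frac{c_i(y)}{|y|^{n+\alpha_i}}\mathbf 1_{\{|y|\le\kappa_i\}},
\end{equation}
or decay in the sense that
\begin{equation}\label{decay}
J_i(y)=\frac{c_i(y)}{|y|^{n+\alpha_i}}\ \ \text{for}\ |y|\le\kappa_i,\qquad \int_{r<|y|<2r}J_i(y)\,dy\le Cr^{-\theta_i}\ \ \text{for}\ r>\kappa_i .
\end{equation}
Here $0<\alpha_i<2$, $0<\delta_i\le\kappa_i$, and $c_i$ lies between two positive constants.

As in \cite{fgui}, we assume throughout that $u_i\in C^1(\RR^n)$, that $\nabla u_i$ is bounded, and that $H$ is locally Lipschitz. In order to linearize \eqref{main}, it is understood that $H$ is differentiable at the values taken by $u$.

\subsection{Scalar equations: $m=1$}
De Giorgi conjectured that bounded monotone solutions of $-\Delta u=u-u^3$ in $\RR^n$ depend on one variable when $n\le 8$. Ghoussoub and Gui \cite{gg} proved this for $n=2$, Ambrosio and Cabr\'e \cite{ac} for $n=3$, and Savin \cite{sav} for $n\le8$ under an assumption on the limits at infinity. For recent developments, see the preprints \cite{cffs,oai}.

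Two methods have been used for stable solutions in the plane with kernels such as \eqref{range}. The first goes back to \cite{bcn,gg}. One takes a positive solution $\phi$ of the linearized equation and a derivative $\psi=\partial_{x_k}u$, and shows that $\sigma=\psi/\phi$ is constant. Hamel, Ros-Oton, Sire and Valdinoci \cite{hrsv} did this for compactly supported kernels, and Fazly \cite{faz} extended their argument to systems. In these proofs the Cauchy--Schwarz inequality produces the weight
$$\sigma^2(x)\phi(x)\phi(z)=\psi^2(x)\frac{\phi(z)}{\phi(x)},$$
and a Harnack inequality for $\phi$ is needed to control it. The same is true of \cite[Corollary 4.1]{fgui}.

The second method is that of \cite[Sections 2 and 3]{fgui}; see also \cite{fs}. One derives a stability inequality and tests it with $|\nabla u|\eta$, which gives a Poincar\'e inequality of Sternberg--Zumbrun type \cite{sz}. The energy of the cutoff $\eta$ is then estimated on four regions of $\RR^2\times\RR^2$, separately for short and long jumps. This shows that nearby gradients are parallel wherever they do not vanish.

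We keep the quotient $\sigma$ and do not use the Cauchy--Schwarz inequality on it. Computing the energy of the function $\psi\cdot\eta=\phi\cdot(\sigma\eta)$ from each of its two factorizations gives, for smooth solutions,
\begin{equation}\label{idea}
\iint\phi(x)\phi(z)\,[(\sigma\eta)(x)-(\sigma\eta)(z)]^2J(x-z)\,dx\,dz=\iint\psi(x)\psi(z)\,[\eta(x)-\eta(z)]^2J(x-z)\,dx\,dz .
\end{equation}
The function $\phi$ is absent from the right-hand side, which is at most $\|\psi\|_\infty^2\|\nabla\eta\|_2^2\int|y|^2J$. In the plane this can be made to tend to zero while $\eta\to1$, so $\sigma$ is constant. For systems, the only change is one more nonnegative term on the left.

\subsection{System of equations: $m\ge1$}
We use the notions of symmetry and stability from \cite{fgui}.

\begin{dfn}
The system \eqref{main} is symmetric if $\partial_jH_i(u)=\partial_iH_j(u)$ for all $i,j$. A solution $u$ is stable if there are continuous, nowhere vanishing functions $\phi_1,\dots,\phi_m$ such that
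\begin{equation}\label{lin}
L_i\phi_i=\sum_{j=1}^m\partial_jH_i(u)\phi_j\ \ \text{in}\ \RR^n,\qquad\text{and}\qquad \partial_jH_i(u)\phi_i\phi_j>0\ \ \text{for}\ i<j .
\end{equation}
\end{dfn}

The proof in \cite{fgui} uses the equations in integrated form, through Lemma 2.1 of that paper. Accordingly, we require \eqref{main} and \eqref{lin} only in the following weak sense. Section \ref{secpoint} relates it to the pointwise one.

\begin{dfn}\label{weak}
Let $f$ be continuous and $F\in L^1_{loc}(\RR^n)$. We write $Lf\ge F$ if
\begin{equation}\label{tail}
x\mapsto\int_{|y|>1}|f(x+y)|J(y)\,dy\quad\text{is locally integrable}
\end{equation}
and $\int fL\zeta\,dx\ge\int F\zeta\,dx$ for all $0\le\zeta\in C_c^\infty(\RR^n)$. We write $Lf=F$ if equality always holds.
\end{dfn}

The result that we reprove is \cite[Theorem 3.1]{fgui}.

\begin{thmA}
Let $n=2$, and let each $J_i$ satisfy either \eqref{range}, or \eqref{decay} with $\theta_i>3$. Then every component of a bounded stable solution of the symmetric system \eqref{main} is one-dimensional.
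\end{thmA}

Our argument gives the following stronger statement, in which $u$ need not be bounded.

\begin{thm}\label{thmmain}
Let $n=2$ and $m\ge1$. Assume that each $J_i$ is positive a.e.\ in a neighbourhood of the origin and that
$$M_i:=\int_{\RR^2}|y|^2J_i(y)\,dy<\infty .$$
If $u$ is a stable solution of the symmetric system \eqref{main}, then there is a vector $p\in\RR^2$ such that $\nabla u_i=\phi_i\,p$ for all $i$. In particular, $u$ is a function of $p\cdot x$ alone.
\end{thm}

The tools in the proof are known, and we prove all that we use. Lemma \ref{lemgs} is the ground state representation; see \cite{frs,flw} for nonlocal forms and \cite{kpp} for graphs. The idea of using it to compare two solutions underlies Pinchover's Liouville theorem \cite{pin} and its versions on graphs by Fischer \cite{fis} and by Das, Keller and Pinchover \cite{dkp}. These are the closest relatives of \eqref{idea}. They concern scalar equations and conclude through criticality theory, applied in \cite{pin,dkp} to the positive part of a solution. The symmetrization of the coupling terms in \eqref{couple} comes from \cite{fgh,faz}, and the logarithmic cutoff is classical. Our contribution is the observation that the representation, applied directly to the sign-changing function $\partial_{x_k}u_i$, makes the other steps of the earlier proofs unnecessary.

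In Section \ref{secineq} we prove the version of \eqref{idea} for systems, and in Section \ref{secdg} we deduce Theorem \ref{thmmain} and Theorem A. Section \ref{secmore} contains three supplements, on the Poincar\'e inequality, the fractional Laplacian and pointwise solutions.

\section{An integral inequality for stable solutions}\label{secineq}

In this section the dimension and the kernels are arbitrary. We write
$$\Q_J(f;g):=\iint_{\RR^{2n}}f(x)f(z)\,[g(x)-g(z)]^2J(x-z)\,dx\,dz .$$
Since $J$ is even,
\begin{equation}\label{second}
L^\epsilon f(x)=\frac12\int_{|y|>\epsilon}[2f(x)-f(x+y)-f(x-y)]J(y)\,dy .
\end{equation}
Hence $L^\epsilon f\to Lf$ in $L^1_{loc}$ if $f\in C^2$ satisfies \eqref{tail}, and in $L^1$ if $f\in C_c^\infty$. In the next lemma $f$ may change sign.

\begin{lemma}\label{lemgs}
If $f\in C^2(\RR^n)$ satisfies \eqref{tail} and $g$ is Lipschitz with compact support, then
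$$\Q_J(1;fg)=\Q_J(f;g)+2\int_{\RR^n}g^2f\,Lf\,dx .$$
\end{lemma}

\begin{proof}
Expanding the squares shows that
$$[(fg)(x)-(fg)(z)]^2=f(x)f(z)[g(x)-g(z)]^2+(g^2f)(x)[f(x)-f(z)]+(g^2f)(z)[f(z)-f(x)].$$
Integrate against $J(x-z)$ over $\{|x-z|>\epsilon\}$. Each of the last two terms gives $\int g^2fL^\epsilon f\,dx$. Both $\Q_J$ integrals converge absolutely by the assumptions on $f$ and $g$, so we may let $\epsilon\to0$.
\end{proof}

We now apply the lemma twice.

\begin{prop}\label{proptwo}
Let $\phi$ be continuous and positive with $L\phi\ge F$, and let $\psi$ be continuous and bounded with $L\psi=G$. Set $\sigma=\psi/\phi$. Then, for every Lipschitz $\eta$ with compact support,
\begin{equation}\label{two}
\Q_J(\phi;\sigma\eta)\le \Q_J(\psi;\eta)+2\int_{\RR^n}\eta^2\psi\,(G-\sigma F)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\phi$ and $\psi$ are smooth. Since $\phi\cdot(\sigma\eta)=\psi\cdot\eta$, Lemma \ref{lemgs} gives
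$$\Q_J(\phi;\sigma\eta)+2\int\eta^2\sigma^2\phi\,L\phi\,dx=\Q_J(1;\psi\eta)=\Q_J(\psi;\eta)+2\int\eta^2\psi\,L\psi\,dx .$$
As $\sigma^2\phi=\sigma\psi\ge0$, this implies \eqref{two}.

In general, let a subscript $t$ on $\phi,\psi,F,G$ denote convolution with a standard mollifier $\rho_t\ge0$. Taking $\zeta=\rho_t(x-\cdot)$ in Definition \ref{weak} gives $L\phi_t\ge F_t$ and $L\psi_t=G_t$, so \eqref{two} holds for the mollified functions. As $t\to0$, the functions $\phi_t$, $\psi_t$ and $\psi_t/\phi_t$ converge locally uniformly, $F_t$ and $G_t$ converge in $L^1_{loc}$, and $|\psi_t|\le\|\psi\|_\infty$. Thus the right-hand side of \eqref{two} converges, and Fatou's lemma applies on the left.
\end{proof}

Let $u$ be a stable solution of the symmetric system \eqref{main}, and let $\tau_i\in\{-1,1\}$ be the sign of $\phi_i$. Replacing $u_i$, $\phi_i$ and $H_i(s)$ by $\tau_iu_i$, $\tau_i\phi_i$ and $\tau_iH_i(\tau_1s_1,\dots,\tau_ms_m)$ changes neither the hypotheses nor the conclusion of Theorem \ref{thmmain}. With $a_{ij}:=\partial_jH_i(u)$, we may therefore assume from now on that
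\begin{equation}\label{stab}
\phi_i>0,\qquad a_{ij}=a_{ji}>0\ \ \text{for}\ i\ne j,\qquad L_i\phi_i\ge F_i:=\sum_{j=1}^m a_{ij}\phi_j .
\end{equation}
This is all that we use of stability.

\begin{thm}\label{thmineq}
Fix $1\le k\le n$, and set $\psi_i=\partial_{x_k}u_i$ and $\sigma_i=\psi_i/\phi_i$. Then, for every Lipschitz $\eta$ with compact support,
\begin{equation}\label{key}
\sum_{i=1}^m\Q_{J_i}(\phi_i;\sigma_i\eta)+2\sum_{i<j}\int_{\RR^n}a_{ij}\phi_i\phi_j(\sigma_i-\sigma_j)^2\eta^2\,dx\le\sum_{i=1}^m\Q_{J_i}(\psi_i;\eta).
\end{equation}
\end{thm}

\begin{proof}
Take difference quotients of \eqref{main} in the direction $x_k$. Those of $u_i$ are uniformly bounded, those of $H_i(u)$ are locally uniformly bounded, and $L_i\zeta\in L^1$ for $\zeta\in C_c^\infty$. By dominated convergence, $L_i\psi_i=G_i:=\sum_ja_{ij}\psi_j$. Now apply Proposition \ref{proptwo} to each pair $\phi_i,\psi_i$ and sum over $i$. The result is \eqref{key}, because $a_{ij}=a_{ji}$ gives
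\begin{equation}\label{couple}
\sum_i\psi_i(G_i-\sigma_iF_i)=\sum_{i,j}a_{ij}\phi_i\phi_j\,\sigma_i(\sigma_j-\sigma_i)=-\sum_{i<j}a_{ij}\phi_i\phi_j(\sigma_i-\sigma_j)^2 .
\end{equation}
\end{proof}

\section{De Giorgi type results}\label{secdg}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Fix $k\in\{1,2\}$ and keep the notation of Theorem \ref{thmineq}. The standard bound $\|\eta(\cdot+y)-\eta\|_2\le|y|\,\|\nabla\eta\|_2$ gives
\begin{equation}\label{rhs}
\sum_i\Q_{J_i}(\psi_i;\eta)\le C_0\|\nabla\eta\|_2^2,\qquad C_0:=\sum_iM_i\|\nabla u_i\|_\infty^2 .
\end{equation}
For $R>1$, let $\eta=1$ in $B_R$, $\eta=2-\log|x|/\log R$ in $B_{R^2}\setminus B_R$, and $\eta=0$ elsewhere. Then $\|\nabla\eta\|_2^2=2\pi/\log R$. The integrands on the left of \eqref{key} are nonnegative, so
$$\sum_i\iint_{B_R\times B_R}\phi_i(x)\phi_i(z)[\sigma_i(x)-\sigma_i(z)]^2J_i(x-z)\,dx\,dz+2\sum_{i<j}\int_{B_R}a_{ij}\phi_i\phi_j(\sigma_i-\sigma_j)^2dx\le\frac{2\pi C_0}{\log R}.$$
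Each term on the left is nonnegative and nondecreasing in $R$, and therefore vanishes for every $R$. Since $\sigma_i$ is continuous and $J_i>0$ a.e.\ near the origin, the first sum shows that $\sigma_i$ is locally constant, hence constant. The second sum shows that this constant does not depend on $i$. Calling it $p_k$, we have $\partial_{x_k}u_i=p_k\phi_i$ for all $i$ and for $k=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Both kinds of kernel are positive near the origin and satisfy $|y|^2J_i(y)\le C|y|^{-\alpha_i}$ in $B_{\kappa_i}$, which is integrable there. The rest of the integral $M_i$ vanishes under \eqref{range}. Under \eqref{decay} it is at most $C\sum_{l\ge0}(2^l\kappa_i)^{2-\theta_i}$, which is finite as soon as $\theta_i>2$. Hence Theorem \ref{thmmain} applies.
\end{proof}

\section{A Poincar\'e inequality and further remarks}\label{secmore}

\subsection{The Poincar\'e inequality}
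Proposition \ref{proptwo} also contains the other principal result of \cite{fgui}, its Theorem 2.1. As in the proof given there, the system is taken to be symmetric. Set
$$\mathcal B_i:=|\nabla u_i(x)|\,|\nabla u_i(z)|,\qquad \mathcal A_i:=\mathcal B_i-\nabla u_i(x)\cdot\nabla u_i(z),\qquad d\mu_i:=J_i(x-z)\,dx\,dz .$$

\begin{cor}
Let $m,n\ge1$, and let $u$ be a stable solution of the symmetric system \eqref{main} with arbitrary kernels. For all $\eta_1,\dots,\eta_m\in C_c^1(\RR^n)$,
\begin{multline*}
\sum_i\iint\mathcal A_i\,[\eta_i^2(x)+\eta_i^2(z)]\,d\mu_i+2\sum_{i\ne j}\int\partial_jH_i(u)\left[|\nabla u_i||\nabla u_j|\eta_i\eta_j-\nabla u_i\cdot\nabla u_j\,\eta_i^2\right]dx\\
\le\sum_i\iint\mathcal B_i\,[\eta_i(x)-\eta_i(z)]^2\,d\mu_i .
\end{multline*}
\end{cor}

\begin{proof}
Replacing also $\eta_i$ by $\tau_i\eta_i$, we may assume \eqref{stab}. Let $w_i=\eta_i|\nabla u_i|/\phi_i$ and $W_i=\eta_i\nabla u_i/\phi_i$. Apply \eqref{two} to $\phi_i$, $\partial_{x_k}u_i$ and $\eta_i$, and sum over $i$ and $k$. This gives
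\begin{multline*}
\sum_i\iint\Big(\phi_i(x)\phi_i(z)|W_i(x)-W_i(z)|^2+\mathcal A_i\,[\eta_i(x)-\eta_i(z)]^2\Big)d\mu_i\\
+2\sum_{i\ne j}\int a_{ij}\left[\phi_i\phi_jw_i^2-\nabla u_i\cdot\nabla u_j\,\eta_i^2\right]dx\le\sum_i\iint\mathcal B_i\,[\eta_i(x)-\eta_i(z)]^2\,d\mu_i .
\end{multline*}
The first integrand equals $\phi_i(x)\phi_i(z)[w_i(x)-w_i(z)]^2+\mathcal A_i[\eta_i^2(x)+\eta_i^2(z)]$. Discard its first term, and use $\sum_{i\ne j}a_{ij}\phi_i\phi_jw_i^2\ge\sum_{i\ne j}a_{ij}\phi_i\phi_jw_iw_j$.
\end{proof}

\subsection{Kernels with smooth tails}
The derivatives of $u$ enter the right-hand side of \eqref{key} without absolute values. We can therefore integrate by parts and trade decay of the kernel for smoothness.

\begin{cor}
If $u$ is bounded, Theorem \ref{thmmain} remains true when the condition $M_i<\infty$ is replaced by the following one: $J_i=J_i^0+K_i$, where $J_i^0$ and $K_i$ are kernels, $\int|y|^2J^0_i\,dy<\infty$, $K_i\in C^2(\RR^2)$, and
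$$N_i:=\int_{\RR^2}\left(2K_i+4|y||\nabla K_i|+|y|^2|D^2K_i|\right)dy<\infty .$$
\end{cor}

\begin{proof}
It suffices to prove \eqref{rhs} with some constant $C_0$, and the part $J_i^0$ is treated as before. Let $\Phi(x,z)=[\eta(x)-\eta(z)]^2K_i(x-z)$, and let a prime denote the $k$th partial derivative. The functions $\Phi$ and $\partial_{x_k}\Phi$ are integrable on $\RR^4$, and
$$\partial_{z_k}\partial_{x_k}\Phi=-2\eta'(x)\eta'(z)K_i-2[\eta(x)-\eta(z)][\eta'(x)+\eta'(z)]K_i'-[\eta(x)-\eta(z)]^2K_i'',$$
where $K_i$ and its derivatives are evaluated at $y=x-z$. Integrate first with $y$ fixed, using the Cauchy--Schwarz inequality and $\|\eta(\cdot+y)-\eta\|_2\le|y|\|\nabla\eta\|_2$. We find $\|\partial_{z_k}\partial_{x_k}\Phi\|_1\le N_i\|\nabla\eta\|_2^2$. Two integrations by parts now give
\[
\Q_{K_i}(\psi_i;\eta)=\iint u_i(x)u_i(z)\,\partial_{z_k}\partial_{x_k}\Phi\,dx\,dz\le N_i\|u_i\|_\infty^2\|\nabla\eta\|_2^2 .\qedhere
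\]
\end{proof}

This covers $J_i=|y|^{-2-\alpha_i}$ for all $0<\alpha_i<2$, with $K_i$ obtained by cutting $J_i$ off smoothly near the origin. For the fractional Laplacian, planar symmetry was proved through the extension problem in \cite{csm,sv,cs}. See also \cite{dp} for systems, and \cite{buc} for a proof for minimizers that avoids the extension.

\subsection{Pointwise solutions}\label{secpoint}
The passage from pointwise to integrated equations is used without proof in \cite{fgui}. For $C^2$ functions satisfying \eqref{tail} it follows at once from \eqref{second}. We check here that it needs no smoothness when the right-hand side is continuous. The tool is the inf-convolution from the theory of viscosity solutions; compare \cite{cas}.

\begin{lemma}
Let $f$ be continuous and bounded below, and let $F$ be continuous. If $L^\epsilon f(x)\to F(x)$ at every $x$, then $Lf\ge F$ in the sense of Definition \ref{weak}.
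\end{lemma}

\begin{proof}
We may assume $f\ge0$. Fix $0\le\zeta\in C_c^\infty$ with support $S$, and for $l>N:=\max_Sf$ set
$$f_l(x):=\min\Big\{l,\ \min_{w\in\RR^n}\big[f(w)+l|x-w|^2\big]\Big\}.$$
Then $f_l\uparrow f$, $0\le f_l\le l$, and $f_l-l|x|^2$ is concave. By \eqref{second}, $L^\epsilon f_l\ge-l\int\min\{1,|y|^2\}J\,dy$ for every $\epsilon$.

If $x\in S$, then $f_l(x)=f(w)+l|x-w|^2$ for some $w$ with $|x-w|^2\le N/l$. Moreover, $f_l(x+y)\le f(w+y)+l|x-w|^2$ for all $y$, so $L^\epsilon f_l(x)\ge L^\epsilon f(w)\to F(w)$. Fatou's lemma and the continuity of $F$ give
$$\int f_l\,L\zeta\,dx=\lim_{\epsilon\to0}\int\zeta\,L^\epsilon f_l\,dx\ge\int F\zeta\,dx-o(1)\qquad\text{as}\ l\to\infty .$$
The function $L\zeta$ is bounded on $S$ and equals $-\zeta*J\le0$ outside $S$. By dominated convergence on $S$ and monotone convergence outside $S$, the function $fL\zeta$ is integrable and $\int fL\zeta\,dx\ge\int F\zeta\,dx$. Integrability for every such $\zeta$ implies \eqref{tail}.
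\end{proof}

Applied to $\pm u_i$, the lemma shows that every bounded pointwise solution of \eqref{main} is a weak one. If the functions $\partial_jH_i(u)$ are continuous, it also applies to $|\phi_i|$, and so the pointwise form of \eqref{lin} implies \eqref{stab}. If they are discontinuous, we read \eqref{lin} in the integrated form in which \cite{fgui} uses it.

\end{document}
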